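# Dimension reduction for self-adjoint extensions by Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankrashkin proved that if a boundary triple has Weyl function $(m(z)-T)/n(z)$, then in a spectral gap of the reference operator the associated self-adjoint extension is unitarily equivalent to $m^{-1}$ of a part of $T$. We give a short proof of the full theorem. The boundary map itself intertwines the two operators, and its inverse is a Cauchy integral. The known explicit formula for the unitary follows in a few more lines.

## 1. The theorem and its earlier proofs

Inner products are linear in the second argument. For a self-adjoint operator $A$ and a Borel set $\Omega$, let $A_\Omega$ denote the part of $A$ in $\operatorname{ran}1_\Omega(A)$.

Let $S$ be a closed densely defined symmetric operator in a Hilbert space $\mathcal H$. A *boundary triple* for $S$ consists of a Hilbert space $\mathcal G$ and linear maps $\Gamma,\Gamma':\operatorname{dom}S^*\to\mathcal G$ such that $(\Gamma,\Gamma')$ maps onto $\mathcal G\oplus\mathcal G$ and Green's identity holds:

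$$
\langle f,S^*g\rangle-\langle S^*f,g\rangle=\langle\Gamma f,\Gamma'g\rangle-\langle\Gamma'f,\Gamma g\rangle. \tag{1}
$$

We use only the following basic properties, which hold for every boundary triple [2, Section 1].

- The operators $H^0=S^*|_{\ker\Gamma}$ and $H=S^*|_{\ker\Gamma'}$ are self-adjoint.
- The maps $\Gamma,\Gamma'$ are bounded on $\mathcal D$, the space $\operatorname{dom}S^*$ with the graph norm.
- For $z\notin\operatorname{spec}H^0$, the map $\Gamma:\ker(S^*-z)\to\mathcal G$ is a topological isomorphism. Its inverse $\gamma(z)$ is holomorphic in $z$ as a bounded operator $\mathcal G\to\mathcal H$.

The *Weyl function* is $M(z)=\Gamma'\gamma(z)$. Thus

$$
S^*\gamma(z)=z\gamma(z),\qquad \Gamma\gamma(z)=\mathrm{Id},\qquad \Gamma'\gamma(z)=M(z). \tag{2}
$$

**Theorem 1** (Pankrashkin [5, Theorem 2]). *Let $J\subset\mathbb R\setminus\operatorname{spec}H^0$ be an open interval, possibly unbounded. Suppose that in a complex neighbourhood of $J$*

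$$
M(z)=\frac{m(z)-T}{n(z)},
$$

*where $T$ is a bounded self-adjoint operator in $\mathcal G$, and $m,n$ are holomorphic scalar functions, real on $J$, with $n\neq0$ on $J$. Suppose that $m(J)\cap\operatorname{spec}T\ne\emptyset$. Then:*

*(a) There is an interval $K\subset J$ containing $m^{-1}(\operatorname{spec}T)\cap J$ such that $m:K\to m(K)$ is a bijection. Denote its inverse by $\mu$.*

*(b) The operator $H_J$ is unitarily equivalent to $\mu(T_{m(J)})$.*

### Previous work

The case of constant $n$ is contained in the work of Albeverio, Brasche, Malamud and Neidhardt [1]. For general $n$, Brüning, Geyler and Pankrashkin [2] proved that the spectral types of $H$ and $T$ correspond. I know of two proofs of Theorem 1 itself.

The original proof [5] uses the generalized Naimark dilation theorem, a reduction to simple symmetric operators, and Stieltjes inversion for $-M^{-1}$. Its core is a uniform bound on, and the limit as $\varepsilon\downarrow0$ of, the singular integrals

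$$
\int_a^b\left(\frac{n(x+i\varepsilon)}{\lambda-m(x+i\varepsilon)}-\frac{n(x-i\varepsilon)}{\lambda-m(x-i\varepsilon)}\right)dx .
$$

The proof of (a) also passes through this limit.

The second proof, also by Pankrashkin [6], avoids dilations and gives the unitary explicitly as

$$
\int_J\sqrt{n(x)/m'(x)}\;\gamma(x)\,dE_T(m(x)), \tag{3}
$$

where $E_T$ is the spectral measure of $T$. It takes (a) from [5]. It then uses Stone's formula, Krein's resolvent formula, boundary values of Herglotz functions, a weighted version of the same singular integrals, and operator-valued Riemann–Stieltjes integrals. Lenz and Pankrashkin [4] apply these results to weighted graphs.

### What is new

The contribution of this note is the proof. Part (a) follows from the monotonicity of a family of scalar functions. Part (b) follows from this statement:

> For every interval $I$ with compact closure in $J$, the map $\Gamma$ is an isomorphism from $\operatorname{ran}1_I(H)$ onto $\operatorname{ran}1_{m(I)}(T)$, and it intertwines $H_I$ with $\mu(T_{m(I)})$.

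We prove it by integrating over one fixed contour. We never invert $M$ or take a limit towards the real axis, and we need no dilation theory, Herglotz representation or singular integral estimate. Sections 2 and 3 contain the whole proof. Section 4 is a supplement that recovers (3).

The individual tools are classical. The identity $M'(x)=\gamma(x)^*\gamma(x)$ behind Section 2 is standard [2]. The contour integral is of the type used for operator equations by Rosenblum [8], and in the theory of operator roots and linearizations of analytic operator functions; compare [3, 9]. Passing from similarity to unitary equivalence by polar decomposition is a standard argument; see [7]. We prove what we need of each.

We also use the spectral theorem, including the following standard consequence. Let $A_1,A_2$ be self-adjoint, and let $A_1$ and $Y$ be bounded. Then

$$
A_2Y=YA_1\quad\Longrightarrow\quad \varphi(A_2)Y=Y\varphi(A_1)\ \text{ for all bounded Borel }\varphi. \tag{4}
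$$

Indeed, the bounded operator $(u,v)\mapsto(0,Yu)$ commutes with $A_1\oplus A_2$, hence with its bounded Borel functions.

## 2. Proof of (a)

Let $\alpha=\min\operatorname{spec}T$ and $\beta=\max\operatorname{spec}T$, and put

$$
K=\{x\in J:\ \alpha\le m(x)\le\beta\},\qquad h_\lambda(x)=\frac{m(x)-\lambda}{n(x)} .
$$

Take a unit vector $\xi\in\mathcal G$ and set $\lambda=\langle\xi,T\xi\rangle$. For $x,y\in J$, identity (1) with $f=\gamma(x)\xi$ and $g=\gamma(y)\xi$ reads

$$
(y-x)\langle\gamma(x)\xi,\gamma(y)\xi\rangle=h_\lambda(y)-h_\lambda(x).
$$

Hence $h_\lambda'(x)=\|\gamma(x)\xi\|^2\ge c(x)>0$, where $c(x)$ is independent of $\xi$ because $\gamma(x)$ is bounded below. The numbers $\langle\xi,T\xi\rangle$ come arbitrarily close to $\alpha$ and $\beta$, and $h'_\lambda(x)$ is affine in $\lambda$. Therefore

$$
h_\lambda'>0\ \text{ on }J\qquad\text{for every }\lambda\in[\alpha,\beta]. \tag{5}
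$$

Each such $h_\lambda$ has at most one zero in $J$, so $m$ is injective on $K$. If $n>0$ on $J$, then $K=\{h_\alpha\ge0\}\cap\{h_\beta\le0\}$, which is an interval by (5). If $n<0$, exchange $\alpha$ and $\beta$ in this formula. ∎

## 3. Proof of (b)

Fix an interval $I$ with compact closure in $J$. Choose a closed rectangle containing $\overline I$ in its interior. Take it so close to $\overline I$ that it lies in the given neighbourhood of $J$ and avoids $\operatorname{spec}H^0$ and the zeros of $n$. Let $C$ be its positively oriented boundary. We write $\oint$ for $\frac1{2\pi i}\int_C$.

If $T\xi=m(x)\xi$ with $x\in J$, then (2) shows that $H\gamma(x)\xi=x\gamma(x)\xi$. The next lemma lets us replace the number $x$ in this observation by an operator.

**Lemma 2.** *Let $R$ be a self-adjoint operator in a Hilbert space $\mathcal K$ with $\operatorname{spec}R\subset\overline I$, and let $Y:\mathcal K\to\mathcal G$ be bounded. Then*

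$$
L=L(Y,R):=\oint\gamma(z)\,Y(z-R)^{-1}\,dz
$$

*is a bounded operator $\mathcal K\to\mathcal D$, and*

$$
S^*L=LR,\qquad \Gamma L=Y,\qquad \Gamma'L=\bigl(Ym(R)-TY\bigr)n(R)^{-1}.
$$

*Proof.* Since $S^*\gamma(z)=z\gamma(z)$, the integrand is norm continuous as a function with values in the bounded operators $\mathcal K\to\mathcal D$. So $S^*$, $\Gamma$ and $\Gamma'$ may be applied under the integral. By (2) and Cauchy's theorem and formula,

$$
\begin{aligned}
S^*L-LR&=\oint\gamma(z)Y\,dz=0,\\
\Gamma L&=\oint Y(z-R)^{-1}dz=Y,\\
\Gamma'L&=\oint\frac{m(z)-T}{n(z)}\,Y(z-R)^{-1}dz=Ym(R)n(R)^{-1}-TYn(R)^{-1}.\qquad∎
\end{aligned}
$$

We apply the lemma to each of the two operators

$$
A=H_I\ \text{ in }\ \mathcal H_I=\operatorname{ran}1_I(H),\qquad 
B=\mu(T_{m(I)})\ \text{ in }\ \mathcal G_I=\operatorname{ran}1_{m(I)}(T).
$$

Since $m(I)\cap[\alpha,\beta]=m(I\cap K)$, the operator $B$ is well defined, bounded and self-adjoint. It satisfies $1_I(B)=\mathrm{Id}$ and $m(B)=T|_{\mathcal G_I}$.

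**Step 1: from $B$ to $H$.** Let $j:\mathcal G_I\to\mathcal G$ be the inclusion, and put $W=L(j,B)$. Since $jm(B)=Tj$, Lemma 2 gives $\Gamma'W=0$. Thus $W$ maps into $\operatorname{dom}H$, and the other two identities of the lemma become

$$
HW=WB,\qquad \Gamma W=j. \tag{6}
$$

By (4), $1_I(H)W=W1_I(B)=W$. So $W$ maps $\mathcal G_I$ into $\mathcal H_I$.

**Step 2: from $A$ to $T$.** Let $X=\Gamma|_{\mathcal H_I}$. This operator is bounded because $H$ is bounded on $\mathcal H_I$. For $f\in\mathcal H_I$ and $z\in C$,

$$
(z-A)^{-1}f-(z-H^0)^{-1}f=\gamma(z)X(z-A)^{-1}f,
$$

because both sides lie in $\ker(S^*-z)$ and have the same image under $\Gamma$. Integrate over $C$. The resolvent of $H^0$ is holomorphic on the rectangle, so

$$
f=L(X,A)f\qquad(f\in\mathcal H_I). \tag{7}
$$

Now apply $\Gamma'$. Since $\Gamma'f=0$, Lemma 2 gives $TX=Xm(A)$.

**Step 3: $X$ and $W$ are mutually inverse.** By Step 2 and (4), we have $\varphi(T)X=X(\varphi\circ m)(A)$ for all bounded Borel $\varphi$. Only the values of $\varphi\circ m$ on $I$ matter on the right. We make three choices.

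- The choice $\varphi=1_{m(I)}$ shows that $X$ maps into $\mathcal G_I$.
- The choice $\varphi=1_{[\alpha,\beta]}$ gives $X=X1_K(A)$.
- The choice $\varphi=\mu$ on $m(I\cap K)$, with $\varphi=0$ elsewhere, gives $BX=X1_K(A)A=XA$.

Hence $X(z-A)^{-1}=(z-B)^{-1}X$ for $z\in C$, and (7) becomes $f=WXf$. Together with (6), this shows that $W:\mathcal G_I\to\mathcal H_I$ has the bounded inverse $X$, and that $AW=WB$.

**Step 4: unitary equivalence.** Taking adjoints gives $W^*A=BW^*$, so $W^*W$ commutes with $B$. Therefore the unitary operator

$$
U_I=W(W^*W)^{-1/2}:\mathcal G_I\to\mathcal H_I
$$

satisfies $AU_I=U_IB$.

Finally, partition $J$ into countably many half-open intervals $I_k$ with compact closures in $J$. By (a), the sets $m(I_k\cap K)$ partition $m(K)=m(J)\cap[\alpha,\beta]$. Hence

$$
H_J=\bigoplus_kH_{I_k},\qquad \mu(T_{m(J)})=\bigoplus_k\mu(T_{m(I_k)})
$$

as self-adjoint operators, domains included. The operator $\bigoplus_kU_{I_k}$ is the required unitary equivalence. ∎

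## 4. The explicit unitary

Put $w=m'/n$. For $x\in K$ and $\lambda=m(x)$ we have $w(x)=h_\lambda'(x)$, so $w>0$ on $K$ by (5). By Theorem 1, the spectral measure of $H_J$ is carried by $K$. Thus $w(H_J)^{1/2}$ is well defined.

**Proposition 3.** *Let $I$ run over the intervals with compact closure in $J$. The map*

$$
f\longmapsto\Gamma\,w(H_J)^{1/2}f,\qquad f\in\bigcup\nolimits_I\mathcal H_I,
$$

*extends to a unitary operator $V:\operatorname{ran}1_J(H)\to\operatorname{ran}1_{m(J)}(T)$ with $VH_JV^{-1}=\mu(T_{m(J)})$.*

*Proof.* Fix $I$, keep the notation of Section 3, and regard $W$ as a map into $\mathcal H$. For $\xi,\eta\in\mathcal G_I$ and $z\in C$, apply (1) to $f=W\xi$ and $g=\gamma(z)\eta$. By (2) and (6),

$$
z\langle W\xi,\gamma(z)\eta\rangle-\langle WB\xi,\gamma(z)\eta\rangle=\langle\xi,M(z)\eta\rangle .
$$

This says that $(z-B)W^*\gamma(z)j=(m(z)-m(B))/n(z)$. The definition of $W$ and Cauchy's formula for the derivative now give

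$$
W^*W=\oint\frac{m(z)-m(B)}{n(z)}\,(z-B)^{-2}dz=\Bigl(\frac mn\Bigr)'(B)-m(B)\Bigl(\frac1n\Bigr)'(B)=w(B).
$$

Hence $U_I^{-1}=w(B)^{1/2}X=Xw(A)^{1/2}$, which is the stated map on $\mathcal H_I$. So the map is isometric on a dense subspace of $\operatorname{ran}1_J(H)$. Its continuous extension is $\bigoplus_kU_{I_k}^{-1}$. ∎

**Recovery of formula (3).** Partition $I\cap K$ into finitely many intervals $\Delta_k$, and choose $x_k\in\Delta_k$. Put $\widetilde B=\sum_kx_k1_{\Delta_k}(B)$. By Cauchy's formula, on $\mathcal G_I$,

$$
L(j,\widetilde B)\,w(\widetilde B)^{-1/2}=\sum_k\sqrt{n(x_k)/m'(x_k)}\;\gamma(x_k)\,E_T(m(\Delta_k)).
$$

The right side is a Riemann–Stieltjes sum for (3) over $I$. As the mesh tends to zero, $\widetilde B\to B$ in norm. Since $w$ is continuous and positive on the compact set $\overline I\cap K$, the left side tends in norm to $Ww(B)^{-1/2}=U_I$. Letting $I$ exhaust $J$ shows that $V^{-1}$ is the operator (3), with the improper integral converging strongly.

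**Example.** Let $H$ be the Kirchhoff Laplacian on a metric graph with unit edge lengths, bounded degrees and no isolated vertices. In the standard boundary triple [4, 5], $\mathcal G$ is the degree-weighted $\ell^2$ space on the vertices, and $\Gamma$ is restriction to the vertices. The operator $T$ averages over neighbours, and

$$
m(z)=\cos\sqrt z,\qquad n(z)=-\frac{\sin\sqrt z}{\sqrt z},\qquad\text{so}\qquad w\equiv\tfrac12 .
$$

Let $J$ be a component of $\mathbb R\setminus\{(\pi k)^2:k\ge1\}$. Since $H\ge0$, the operator $H_J$ is bounded, so $\Gamma$ is bounded on $\operatorname{ran}1_J(H)$. The unitary $V$ is therefore restriction to the vertices, divided by $\sqrt2$. For the graph $\mathbb Z$ and $J=(-\infty,\pi^2)$, this is the classical sampling identity $\sum_{k\in\mathbb Z}|f(k)|^2=\int_{\mathbb R}|f|^2$ for functions with frequencies in $[-\pi,\pi]$.
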